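\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Heat kernel asymptotics without moment assumptions]{Heat kernel asymptotics for conditioned random walks without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

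\begin{abstract}
Let $S_n$ be a real random walk with independent identically distributed increments, and let $\tau_x$ be the first time at which $x+S_n$ is negative. We approximate $\PP(\tau_x>n)$ and $\PP(x+S_n\leq u,\tau_x>n)$ by means of the Dirichlet heat kernel of a strictly stable process of index $\alpha\in(0,2]$. For every $r$ below the persistence exponent, the approximation has relative error $O(n^{-r})$, uniformly in $x\geq0$, if and only if the unconditioned limit theorem holds at that rate. When the limit has negative jumps this threshold is sharp, and a condition on the left tail restores the equivalence for all $r<\min\{1,1/\alpha\}$. We also prove Berry--Esseen type inequalities for the conditioned law of an arbitrary random walk.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preliminaries and notation}
Let $(X_i)_{i\geq1}$ be independent identically distributed real random variables with $\PP(X_1\geq0)>0$. No moment is assumed to exist. Set $S_0=0$, $S_n=X_1+\dots+X_n$ and
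\[
\tau_x=\inf\{k\geq1:\ x+S_k<0\}.
\]
For a norming constant $b>0$, we look for approximations of
\begin{equation}\label{objects}
\PP(\tau_x>n)\qquad\text{and}\qquad \PP\Big(\frac{x+S_n}{b}\leq u,\ \tau_x>n\Big)
\end{equation}
whose error is small compared with $\PP(\tau_x>n)$ for all starting points at once.

Grama and Xiao \cite{GX} found such an approximation, based on the Gaussian heat kernel, for centred walks with a moment of order $2+\delta$. Under a third moment, Nagaev \cite{Nag} and Aleshkyavichene \cite{Ale} had bounded the absolute error for the first probability by $O(n^{-1/2})$. Denisov, Tarasov and Wachtel proved a relative error of this order for both probabilities, at $x=0$ in \cite{DTW1} and for all $x\geq0$ in \cite{DTW2}. They also point out in \cite{DTW1} that, at $x=0$, their method gives $n^{-\delta/2}$ when $\delta<1$. Expansions of local probabilities for lattice walks with more moments are given by Tarasov \cite{Tar}.

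All these estimates require a finite variance. For walks attracted to a stable law, limit theorems for \eqref{objects} and their local versions can be found in Durrett \cite{Dur}, Caravenna and Chaumont \cite{CC}, Vatutin and Wachtel \cite{VW} and Doney \cite{Don}, but we know of no rate of convergence.

This paper extends the theorems of \cite{GX} to stable limits and replaces the moment assumption by a necessary and sufficient condition. The guiding question is whether conditioning slows down convergence. We show that it does not for rates below an explicit threshold, and that it can from that threshold on.

Fix a strictly stable L\'evy process $(Y_t)_{t\geq0}$ of index $\alpha\in(0,2]$ such that $q:=\PP(Y_1<0)\in(0,1)$, and put
\[
\beta=\alpha q,\qquad \gamma=\min\{1,1/\alpha\},\qquad b_n=n^{1/\alpha}.
\]
One has $q\leq\gamma$, with equality exactly when $Y$ has no negative jumps. For $x>0$, let $\tau^Y_x=\inf\{t>0:x+Y_t<0\}$ and
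\begin{equation}\label{defHL}
H(x)=\PP(\tau_x^Y>1),\qquad L(x)=\frac{H(x)}{x^\beta},\qquad \sL(x,u)=\PP(x+Y_1\leq u\mid\tau_x^Y>1).
\end{equation}
By Bingham \cite{Bin}, the limit $L(0)=\lim_{x\downarrow0}L(x)$ exists in $(0,\infty)$. Hence $L(x)\asymp(1+x)^{-\beta}$, and $\PP(\tau^Y_x>t)$ decays like $t^{-q}$, so that $q$ is the persistence exponent. Conditional probabilities for $Y$ at $x=0$, such as the meander law $\sL(0,\cdot)$, are understood as limits when $x\downarrow0$. Their existence is shown in Lemma \ref{lem-main}. For the standard Brownian motion, $q=\gamma=1/2$ and $L(x)=(2\Phi(x)-1)/x$ is the function used in \cite{GX}, where $\Phi$ is the standard normal distribution function.

The letter $c$ stands for positive constants that may change from line to line. We write $\xi^\pm=\max\{\pm\xi,0\}$ and $\EE(X;B)=\EE(X\one_B)$. The total variation of a function $G$ is $\TV(G)$, and $\|G\|_{BV}=\sup|G|+\TV(G)$. The total variation norm of a signed measure $\mu$ is $\|\mu\|$.

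\subsection{Heat kernel asymptotic for the persistence probability}
When $\EE X_1=0$, $\EE X_1^2=1$ and $\EE|X_1|^{2+\delta}<\infty$, Theorem 1.1 of \cite{GX} gives, uniformly in $x\geq0$,
\begin{equation}\label{GXbound}
\PP(\tau_x>n)=\frac{V(x)L(x/\sqrt n)}{\sqrt n}\Big(1+O\big(n^{-\frac{\delta}{4(3+\delta)}}\log n\big)\Big),\qquad V(x)=-\EE S_{\tau_x}.
\end{equation}
Our hypothesis concerns only the unconditioned walk:
\begin{equation}\label{free}
\Delta_n:=\sup_{y\in\RR}\big|\PP(S_n\leq yb_n)-\PP(Y_1\leq y)\big|=O(n^{-r}).
\end{equation}

\begin{theorem}\label{thm-pers}
Let $0<r<\gamma$, and assume one of the following:
\begin{enumerate}
\item[(a)] $r<q$;
\item[(b)] $\PP(X_1<-a)-\PP(Y_1<-a)=O(a^{-\alpha(1+r)})$ as $a\to\infty$.
\end{enumerate}
Then \eqref{free} holds if and only if there is a function $V:[0,\infty)\to(0,\infty)$ such that, as $n\to\infty$, uniformly in $x\geq0$ and $u\geq0$,
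\begin{align}
\PP(\tau_x>n)&=\frac{V(x)L(x/b_n)}{n^q}\big(1+O(n^{-r})\big),\label{pers}\\
\PP\Big(\frac{x+S_n}{b_n}\leq u,\ \tau_x>n\Big)&=\frac{V(x)L(x/b_n)}{n^q}\Big(\sL\Big(\frac{x}{b_n},u\Big)+O(n^{-r})\Big).\label{joint}
\end{align}
In that case $V$ is non-decreasing, $V(x)=\EE(V(x+X_1);x+X_1\geq0)$, and $V(x)\sim x^\beta$ as $x\to\infty$. At $x=0$, \eqref{free} implies \eqref{pers} and \eqref{joint} without {\rm(a)} or {\rm(b)}.
\end{theorem}

If $Y$ has no negative jumps, (a) is automatic. In every other case the threshold $q$ in (a) is exact.

\begin{theorem}\label{thm-sharp}
Assume that $Y$ has negative jumps and let $q\leq r<\gamma$. There is a random walk which satisfies \eqref{free}, even in total variation, and for which \eqref{pers} does not hold uniformly in $x\geq 0$, whatever the function $V$.
\end{theorem}

Both theorems are proved in Section \ref{sec-pers}. The exponent $\gamma$ marks the size of discreteness effects. Indeed, a lattice walk always has $\Delta_n\geq cn^{-1/\alpha}$. For $X_1=Y_1$, Sparre Andersen's formula $\PP(\tau_0>n)=\binom{n-q}{n}$ produces a relative error of order $1/n$ in \eqref{pers}. We reach the endpoint $r=\gamma$ only for $\alpha=2$, in Corollary \ref{cor-GX}.

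A1. Let $\EE X_1=0$, $\EE X_1^2=1$ and $0<\delta<1$. By Ibragimov \cite{Ibr}, \eqref{free} with $r=\delta/2$ is equivalent to $\EE(X_1^2;|X_1|>a)=O(a^{-\delta})$. This condition, which is weaker than the one in \eqref{GXbound}, is therefore necessary and sufficient for the Gaussian heat kernel approximation to hold at the rate $n^{-\delta/2}$.

A2. Let $X_1$ be symmetric with $\PP(|X_1|>a)=a^{-\alpha}$ for $a\geq1$, where $1<\alpha<2$. The classical rate for $\Delta_n$ is of exact order $n^{1-2/\alpha}$, and the difference in (b) is $O(a^{-2\alpha})$. Thus \eqref{pers} and \eqref{joint} hold with $r=2/\alpha-1$, and this exponent is optimal in \eqref{joint}.

\subsection{A conditioned heat kernel limit theorem}
We next give inequalities whose constants do not depend on the law of $X_1$. For $b>0$, $x\geq0$ and $1\leq k\leq n$, define
\begin{align*}
\Delta_{k,n}(b)&=\sup_{y\in\RR}\big|\PP(S_k\leq yb)-\PP(Y_{k/n}\leq y)\big|,\\
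\cE_n(b,x)&=\max_{\frac n2\leq m\leq n}\ \sup_{u\geq0}\Big|\PP\Big(\frac{x+S_n}b\leq u,\ \tau_x>n\,\Big|\,\tau_x>m\Big)\\
&\hspace{3.6cm}-\PP\Big(\frac xb+Y_1\leq u,\ \tau^Y_{x/b}>1\,\Big|\,\tau^Y_{x/b}>\frac mn\Big)\Big|.
\end{align*}
The term $m=n$ is the Kolmogorov distance between the conditioned law and $\sL(x/b,\cdot)$. The other terms control ratios of persistence probabilities. Letting $x\to\infty$ with $m=n$ shows that
\begin{equation}\label{converse}
\sup_{x\geq0}\cE_n(b,x)\geq\Delta_{n,n}(b).
\end{equation}

\begin{theorem}\label{thm-gen}
Let $0<\theta<q$. There is a constant $c$, depending only on $Y$ and $\theta$, such that for every random walk, $n\geq1$ and $b>0$,
\begin{equation}\label{gen}
\sup_{x\geq0}\cE_n(b,x)\leq c\Big(\max_{1\leq k\leq n}\Big(\frac kn\Big)^\theta\Delta_{k,n}(b)+n^{-\theta}\Big).
\end{equation}
For $\cE_n(b,0)$ the same bound holds with any $\theta\in(0,\gamma)$.
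\end{theorem}

For a Gaussian limit the method gives a bound in terms of truncated moments. Put
\[
R_n(b)=n\,\EE\min\Big\{1,\frac{|X_1|^3}{b^3}\Big\}+\frac nb\big|\EE(X_1;|X_1|\leq b)\big|+\Big|\frac n{b^2}\EE(X_1^2;|X_1|\leq b)-1\Big|.
\]

\begin{theorem}\label{thm-gauss}
Let $Y$ be the standard Brownian motion. There is an absolute constant $c$ such that, for every random walk, $n\geq1$ and $b>0$,
\[
\sup_{x\geq0}\cE_n(b,x)\leq cR_n(b).
\]
\end{theorem}

The proofs are in Section \ref{sec-cond}.

B1. Slowly varying normings are allowed. If $S_n/a_n$ converges in law to $Y_1$, the right-hand side of \eqref{gen} with $b=a_n$ tends to zero. For symmetric increments with $\PP(|X_1|>a)=a^{-2}$, $a\geq1$, Theorem \ref{thm-gauss} gives the rate $1/\log n$ when $b$ is the large root of $b^2=2n\log b$.

B2. If $\EE X_1=0$ and $\EE X_1^2=1$, then
\begin{equation}\label{Rn}
R_n(\sqrt n)\leq3\,\EE\big(X_1^2\min\{1,|X_1|/\sqrt n\}\big)\leq 3\,\EE|X_1|^3/\sqrt n.
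\end{equation}
The bound is thus linear in the Lyapunov ratio, as expected in \cite{DTW2}, where the general estimate contains its third power.

Finally we return to the setting of \cite{GX}, including negative starting points. There $V(x)=-\EE S_{\tau_x}$ for all $x\in\RR$, and $L$ and $\sL(\cdot,u)$ are extended as even functions.

\begin{corollary}\label{cor-GX}
Assume that $\EE X_1=0$, $\EE X_1^2=1$ and $\EE|X_1|^{2+\delta}<\infty$ for some $\delta>0$. There is $c>0$ such that, for all $n\geq1$, $x\in\RR$ and $u\in[0,\infty]$,
\begin{multline*}
\Big|\PP\Big(\frac{x+S_n}{\sqrt n}\leq u,\tau_x>n\Big)-\frac{V(x)L(x/\sqrt n)}{\sqrt n}\sL\Big(\frac x{\sqrt n},u\Big)\Big|\\
\leq\frac c{\sqrt n}\Big(\frac{V(x)L(x/\sqrt n)}{n^{\min\{\delta,1\}/2}}+\frac{\one_{\{x<0\}}}{n^{(1+\delta)/4}}\Big).
\end{multline*}
\end{corollary}

Our starting point is Spitzer's identity \cite{Spi}, read as a representation by Poisson sums as in Abramson and Pitman \cite{AP} and Pitman and Uribe Bravo \cite{PU}. Gonz\'alez C\'azares and Mijatovi\'c \cite{GM} used the equivalent stick-breaking form to approximate unconditioned extrema of L\'evy processes. The recursion obtained by differentiating the identity once is a basic tool in \cite{VW}. We differentiate three times, which smooths the test function at a cost that is relative to the survival probability. We then compare the Poisson sums by Lindeberg's method.

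\section{Preliminary statements}\label{sec-prelim}

In Sections \ref{sec-prelim} and \ref{sec-cond} we fix $n$ and, replacing $X_1$ by $X_1/b$, take $b=1$. We also fix $\kappa\in(0,1]$ with $\kappa<\alpha$, and set $\omega(\xi)=\min\{|\xi|^\kappa,1\}$. Constants depend only on $Y$, $\kappa$ and, when it appears, $\theta$.

Let $\nu_k$ and $\nu_k^Y$ be the laws of $S_k$ and $Y_{k/n}$, and write
\[
D_k=\nu_k-\nu_k^Y,\qquad D=\sum_{k=1}^n\frac{D_k}k,\qquad \Delta_k=\Delta_{k,n}(1).
\]
Integration by parts, and averaging of $\Delta_k\leq\Delta_j+\Delta_{k-j}$ over $j$, give respectively
\begin{equation}\label{kolm}
\Big|\int G\,dD_k\Big|\leq\Delta_k\TV(G),\qquad k\Delta_k\leq2\sum_{j\leq k}\Delta_j.
\end{equation}

\subsection{Properties of the stable density and regular functions}
The density $f_t$ of $Y_t$ is smooth and $|f_1^{(j)}(\xi)|\leq c_j(1+|\xi|)^{-1-\alpha-j}$ for every $j\geq0$; see \cite[Chapter 2]{Zol}. By scaling, for $p\in\{0,\kappa\}$,
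\begin{equation}\label{dens}
\int|\xi|^p|\partial_t^jf_t|\,d\xi\leq c_jt^{\frac p\alpha-j},\qquad \int|\partial_\xi^jf_t|\,d\xi\leq c_jt^{-\frac j\alpha},\qquad |\partial_\xi^jf_t(\xi)|\leq \frac{c_j\,t}{|\xi|^{1+\alpha+j}}.
\end{equation}

For $R>0$, let $\cG_R$ be the set of absolutely continuous $G:\RR\to\RR$ with $\TV(G)\leq1$ and $\TV(G')\leq1/R$. We call $G$ \emph{$M$-regular} if, up to an additive constant, it is a mixture $\int G_\iota\,m(d\iota)$ with $G_\iota\in\cG_{R_\iota}$ and $\int\omega(R_\iota)^{-1}|m|(d\iota)\leq M$. This property is preserved by translations and reflections. Since $\min\{1,|\xi|/R\}\leq\omega(\xi)/\omega(R)$, it implies
\begin{equation}\label{holder}
|G(y+\xi)-G(y)|\leq M\omega(\xi).
\end{equation}
For $x\in(0,\infty]$ we use the cutoff $\chi_x(\xi)=\min\{1,(2-\xi^-/x)^+\}$, which equals $1$ for $\xi\geq-x$.

\begin{lemma}\label{lem-reg}
1. If $\TV(g)\leq1$, $\int|f|\leq1$ and $\TV(f)\leq1/R$, then $y\mapsto\int g(y+\xi)f(\xi)\,d\xi$ belongs to $\cG_R$.

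2. If $G$ is $M$-regular, then $\xi\mapsto(G(y+\xi^\pm)-G(y))\chi_x(\xi)$ is $cM$-regular, for all $y\in\RR$ and $x\in(0,\infty]$.
\end{lemma}

\begin{proof}
In the first assertion the derivative is the convolution of the measure $dg$ with $f(-\,\cdot)$, which gives both bounds. For the second, it suffices to consider $G\in\cG_R$, so that $|G'|\leq1/R$. With the sign $+$, or if $x\geq R$, the product rule shows that the function lies in $c\,\cG_R$. Otherwise it is supported in $[-2x,0]$, its variation is at most $cx/R$, and its derivative has variation at most $c/R$. It then lies in $c(x/R)\cG_x$, and $x/(R\,\omega(x))\leq1/\omega(R)$.
\end{proof}

For a signed measure $\mu$, define
\[
\zeta(\mu)=\sup_{R>0}\sup_{G\in\cG_R}\omega(R)\Big|\int(G-G(0))\,d\mu\Big|,\qquad \zeta^*(\mu)=\sup_{a>0}\omega(a)\,\big|\mu((-\infty,-a))\big|.
\]
Both are seminorms bounded by $\int\omega\,d|\mu|$, and $|\int(G-G(0))d\mu|\leq M\zeta(\mu)$ when $G$ is $M$-regular. Our errors will be measured by
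\begin{equation}\label{eps}
\ee=\frac1n\sum_{k=1}^n\Delta_k+\zeta(D)+n^{-\kappa/\alpha}.
\end{equation}

Two remarks on Riemann sums will be used. First, if $|\varphi|\leq1$ and $|\varphi'(t)|\leq1/t$ on $(0,1]$, then, since $\kappa<\alpha$,
\begin{equation}\label{riem}
\Big|\frac1n\sum_{k=1}^n\varphi\Big(\frac kn\Big)-\int_0^1\varphi(t)\,dt\Big|\leq c\,\frac{1+\log n}n\leq c\ee.
\end{equation}
Second, let $D^0=\sum_{k\leq n}k^{-1}\nu_k^Y-\int_0^1t^{-1}\PP(Y_t\in\cdot)\,dt$. Treating the cell $(0,1/n]$ separately and using \eqref{dens} on the others, we get
\begin{equation}\label{D0}
\int\omega\,d|D^0|\leq cn^{-\kappa/\alpha}+\frac cn\int_{1/n}^1t^{\kappa/\alpha-2}dt\leq cn^{-\kappa/\alpha}.
\end{equation}

\subsection{The Poisson representation}
Let $Z_m=-\min_{0\leq k\leq m}S_k$ and $W_m=S_m+Z_m$, and define $Z^Y_t$, $W^Y_t$ likewise. For $x\geq0$ we have $\{\tau_x>m\}=\{Z_m\leq x\}$. The identity of Spitzer \cite{Spi} and its continuous time version \cite[Section 45]{Sato} state that, for $0<s<1$, $p>0$ and $a,a'\geq0$,
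\begin{align}
\sum_{m\geq0}s^m\,\EE e^{-aZ_m-a'W_m}&=\exp\sum_{k\geq1}\frac{s^k}k\,\EE e^{-aS_k^--a'S_k^+},\label{spitzer}\\
\int_0^\infty e^{-pt}\,\EE e^{-aZ^Y_t-a'W^Y_t}dt&=\exp\int_0^\infty\Big(e^{-pt}\,\EE e^{-aY_t^--a'Y_t^+}-e^{-t}\Big)\frac{dt}t.\label{spitzerY}
\end{align}

Under $\bP$ and $\bP^Y$, let $(t_i,\xi_i)$ be a Poisson point process on $(0,1]\times\RR$ with intensity, respectively,
\[
\Lambda=\sum_{k=1}^n\frac1k\,\delta_{k/n}\otimes\nu_k,\qquad \Lambda^Y(dt,d\xi)=\frac{dt}t\,f_t(\xi)\,d\xi.
\]
Let $(T^-,Z)$ be the sum of $(t_i,|\xi_i|)$ over the points with $\xi_i<0$, and $(T^+,W)$ the same sum over the points with $\xi_i\geq0$. These two pairs are independent. Put $T=T^-+T^+$. There are constants $C_n,C_\infty>0$ such that, for bounded $F(t,z,w)$ vanishing for $t>1$,
\begin{equation}\label{poisson}
\begin{split}
\bE F(T,Z,W)&=\frac{C_n}n\sum_{j=0}^n\EE F\Big(\frac jn,Z_j,W_j\Big),\\
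\bE^YF(T,Z,W)&=C_\infty\int_0^1\EE F(t,Z_t^Y,W_t^Y)\,dt.
\end{split}
\end{equation}
The first line follows by comparing the coefficients of $s^j$, $j\leq n$, in \eqref{spitzer}. For the second, \eqref{spitzerY} says that $e^{-t}dt\,\PP((Z_t^Y,W_t^Y)\in\cdot)$ is the law of $(T,Z,W)$ for the intensity $e^{-t}t^{-1}f_t(\xi)\,dt\,d\xi$ on $(0,\infty)\times\RR$. On $\{T\leq1\}$ no point has $t_i>1$, and removing the factor $e^{-t}$ from the intensity on $(0,1]$ multiplies the law by a constant times $e^T$.

We write $\bP_x$ and $\bP^Y_x$ when the intensities are multiplied by $\chi_x(\xi)$. A bounded function $F:[0,\infty)\times\RR\to\RR$ is called \emph{$M$-admissible} if each $F(t,\cdot)$ is $M$-regular and $\|F(t,\cdot)-F(t',\cdot)\|_{BV}\leq M|t-t'|$.

\begin{lemma}\label{lem-lind}
If $F$ is $M$-admissible and $x\in(0,\infty]$, then
\[
|\bE_xF(T^-,Z)-\bE_x^YF(T^-,Z)|+|\bE F(T^+,W)-\bE^YF(T^+,W)|\leq cM\ee.
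\]
\end{lemma}

\begin{proof}
Let $\Sigma_0,\Sigma_1$ be the sums of the points of Poisson processes with finite intensities $\Lambda_0,\Lambda_1$. Differentiation along $(1-s)\Lambda_0+s\Lambda_1$ gives, for bounded $F$,
\begin{equation}\label{interp}
|\EE F(\Sigma_1)-\EE F(\Sigma_0)|\leq\sup_v\Big|\int\big(F(v+\cdot)-F(v)\big)\,d(\Lambda_1-\Lambda_0)\Big|.
\end{equation}
For admissible $F$ this extends to $\Lambda^Y$ by truncation near $t=0$, because the increments of $F$ are bounded by $M(t+\omega(\xi))$, which is $\Lambda^Y$-integrable.

We treat $(T^-,Z)$; the proof for $(T^+,W)$ is the same. For $v=(t_0,y)$, the function to be integrated against $\Lambda-\Lambda^Y$ is $G(\xi)+G_t(\xi)$, where
\begin{align*}
G(\xi)&=\big(F(t_0,y+\xi^-)-F(t_0,y)\big)\chi_x(\xi),\\
G_t(\xi)&=\big(F(t_0+t,y+\xi^-)-F(t_0,y+\xi^-)\big)\chi_x(\xi)\one_{\{\xi<0\}}.
\end{align*}
The $\xi$-marginal of $\Lambda-\Lambda^Y$ is $D+D^0$. By Lemma \ref{lem-reg} and \eqref{D0}, $G$ contributes at most $cM\ee$. The contribution of $G_t$ is
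\[
\sum_{k=1}^n\frac1k\int G_{k/n}\,dD_k+\frac1n\sum_{k=1}^n\varphi\Big(\frac kn\Big)-\int_0^1\varphi(t)\,dt,\qquad\varphi(t)=\frac1t\int G_tf_t\,d\xi.
\]
We have $G_0=0$ and $\|G_t-G_{t'}\|_{BV}\leq cM|t-t'|$. Hence $|\varphi|\leq cM$ and, by \eqref{dens}, $|\varphi'(t)|\leq cM/t$. Now \eqref{kolm} and \eqref{riem} finish the proof.
\end{proof}

\subsection{Technical results}
The next lemma bounds $\ee$ by Kolmogorov distances alone.

\begin{lemma}\label{lem-doub}
Let $0<\theta<\kappa/\alpha$ and $\lambda=\min\{\kappa/\alpha-\theta,\kappa/2\}$. Assume that
\[
\varrho:=\max_{k\leq n}(k/n)^\theta\Delta_k+n^{-\theta}\leq1/24.
\]
Then $\PP(|S_k|>1)\leq ck/n$ and $\zeta(D_k)\leq c\varrho(k/n)^\lambda$ for $k\leq n$. In particular, $\ee\leq c\varrho$.
\end{lemma}

\begin{proof}
Put $t=k/n$ and $t_0=(24\varrho)^{1/\theta}\in[1/n,1]$. For $R\in[t_0^{1/\alpha},1]$, let $m=\lceil nR^\alpha\rceil$. Then $\Delta_m\leq1/24$, so $\PP(|S_m|>AR)\leq1/8$ with a constant $A$ depending only on $Y$. The characteristic function $\phi$ of $X_1$ therefore satisfies $|1-\phi(u)^m|\leq1/2$ for $|u|\leq1/(4AR)$. On this interval the continuous logarithm obeys $|m\log\phi|\leq1$, whence $|1-\phi^k|\leq k/m$. Averaging over the interval gives
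\[
\EE\min\{1,S_k^2/R^2\}\leq ctR^{-\alpha}.
\]
The case $R=1$ is the first claim. With $t_*=\max\{t,t_0\}$, Jensen's inequality yields
\[
\EE\omega(S_k)\leq ct_*^{\kappa/\alpha}\Big(\frac t{t_*}\Big)^{\kappa/2}+c\int_{t_*^{1/\alpha}}^1tR^{\kappa-\alpha-1}dR\leq ct_*^{\kappa/\alpha}\Big(\frac t{t_*}\Big)^{\kappa/2}.
\]
The same bound holds for $\EE\omega(Y_t)\leq ct^{\kappa/\alpha}$. Since $\Delta_k\leq24\varrho t_*^{-\theta}$, the measure $\bar\nu_k=(\nu_k+\nu_k^Y)/2$ satisfies
\begin{equation}\label{prod}
\Delta_k\int\omega\,d\bar\nu_k\leq c\varrho t^\lambda.
\end{equation}

Now let $2k\leq n$, $G\in\cG_R$ with any $R>0$, and $\bar G=\int G(\cdot+y)\,\bar\nu_k(dy)$. From $D_{2k}=2D_k*\bar\nu_k$ we get
\[
\int G\,dD_k=\frac12\int G\,dD_{2k}+\int(G-\bar G)\,dD_k.
\]
Moreover $\TV(G-\bar G)\leq\int\min\{2,|y|/R\}\,\bar\nu_k(dy)$. By \eqref{kolm} and \eqref{prod},
\[
\zeta(D_k)\leq\tfrac12\zeta(D_{2k})+c\varrho t^\lambda.
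\]
For $k>n/2$ we have $\zeta(D_k)\leq\Delta_k\leq2\varrho$. As $\lambda<1$, iteration proves the second claim. Summing over $k$ gives the last one.
\end{proof}

The following estimate, stated for unit variance, is needed only for Theorem \ref{thm-gauss}.

\begin{lemma}\label{lem-abs}
If $\EE X_1=0$, $\EE X_1^2=1$ and $\beta_3=\EE|X_1|^3$, then, with an absolute constant $c$,
\[
\sum_{k\geq1}\frac1k\Big|\EE|S_k|-\sqrt{2k/\pi}\Big|\leq c\beta_3.
\]
\end{lemma}

\begin{proof}
The terms with $k\leq\beta_3^2$ contribute at most $c\beta_3$, since $\EE|S_k|\leq\sqrt k$. For $k>\beta_3^2$ we use
\[
\EE|S_k|-\sqrt{2k/\pi}=\frac2\pi\int_0^\infty\big(e^{-ku^2/2}-\re\phi(u)^k\big)\frac{du}{u^2}.
\]
Let $u_0=c_0/\beta_3$ with $c_0$ small. For $0<u\leq u_0$ we have $\log\phi(u)=-u^2/2+\vartheta(u)$, where $|\vartheta(u)|\leq c\beta_3u^3\leq u^2/4$ and
\[
\re\vartheta(u)=\EE\big(\cos uX_1-1+u^2X_1^2/2\big)+O(u^4).
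\]
In particular $\int_0^{u_0}|\re\vartheta|u^{-4}du\leq c\beta_3$. On $(0,u_0]$,
\[
|e^{-ku^2/2}-\re\phi^k|\leq k|\re\vartheta|e^{-ku^2/2}+ck^2\beta_3^2u^6e^{-ku^2/4}.
\]
The first term contributes at most $c\beta_3$ to the series, because $\sum_ke^{-ku^2/2}\leq2/u^2$. The second contributes at most $c\beta_3^2k^{-1/2}$ to the $k$-th integral.

The function $|\phi|^{2\lfloor k/2\rfloor}$ is non-negative and positive definite. Testing it against a triangular kernel shows that its integral over any interval of length $u_0$ is at most $c$ times its integral over $[-u_0,u_0]$, hence at most $ck^{-1/2}$. So the range $u>u_0$ also contributes at most $c\beta_3^2k^{-1/2}$. Finally, $\sum_{k>\beta_3^2}\beta_3^2k^{-3/2}\leq c\beta_3$.
\end{proof}

\section{Proofs of the conditioned limit theorems}\label{sec-cond}

\subsection{Auxiliary results}
Let $g:\RR\to[0,1]$ be non-decreasing, $n/2\leq m\leq n$ and $s=m/n$. For $p\in\{1,2,3\}$, set
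\[
\Gamma_{t_1,\dots,t_p}(v,w)=\int_{\RR^p}g\Big(v+w+\sum_i\xi_i\Big)\one_{\{\sum_i\xi_i^-\leq v\}}\prod_if_{t_i}(\xi_i)\,d\xi_i.
\]
The function integrated against the densities takes values in $[0,1]$, vanishes for $v<0$, and is non-decreasing in $v$, in $w$ and in each $\xi_i$. Define $\Psi(t,v,w)=0$ for $t\leq0$ and, for $t>0$,
\[
\Psi(t,\cdot,\cdot)=t^2\Big(\Gamma_t+3\int_0^1a\,\Gamma_{ta,t(1-a)}\,da+\int_0^1\!\!\int_0^{1-a}\Gamma_{ta,ta',t(1-a-a')}\,da'\,da\Big).
\]
We shall compare
\[
K(x)=C_ns^3\,\EE\big(g(x+S_m);\tau_x>m\big)\quad\text{and}\quad K^Y(x)=C_\infty s^3\,\EE\big(g(x+Y_s);\tau^Y_x>s\big).
\]
Here and below $x\geq0$ for the walk and $x>0$ for $Y$.

\begin{lemma}\label{lem-smooth}
We have
\[
K(x)=\bE\Psi(s-T,x-Z,W)+O(\ee)\,\bP(Z\leq x),\qquad K^Y(x)=\bE^Y\Psi(s-T,x-Z,W).
\]
\end{lemma}

\begin{proof}
Let $\pi_j$ and $\hat\nu_k$ be the laws of $(Z_j,W_j)$ and $(S_k^-,S_k^+)$. Applying $(s\partial_s)^3$ to \eqref{spitzer} and comparing coefficients, we obtain
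\[
m^3\pi_m=\sum_{j=1}^m\pi_{m-j}*\Big(j^2\hat\nu_j+3\sum_{k_1+k_2=j}k_1\,\hat\nu_{k_1}*\hat\nu_{k_2}+\sum_{k_1+k_2+k_3=j}\hat\nu_{k_1}*\hat\nu_{k_2}*\hat\nu_{k_3}\Big),
\]
where all $k_i\geq1$. Applying $-\partial_p^3$ to \eqref{spitzerY} gives the same identity for $Y$, with integrals in place of sums. Integrate the function $(z,w)\mapsto g(x-z+w)\one_{\{z\leq x\}}$ and use \eqref{poisson}. This proves the formula for $K^Y$. It also gives $K(x)=\bE\Psi_n(s-T,x-Z,W)$, where $\Psi_n(j/n,\cdot,\cdot)$ is obtained from $\Psi(j/n,\cdot,\cdot)$ by replacing the integrals over the $t_i$ by sums over $t_i=k_i/n$, and $f_{k_i/n}(\xi)\,d\xi$ by $\nu_{k_i}(d\xi)$.

By monotonicity in $\xi_i$, changing $\nu_{k_i}$ back to $\nu^Y_{k_i}$ alters each term by at most $\sum_i\Delta_{k_i}$. The total cost is at most $(j/n)^2\Delta_j+cn^{-1}\sum_k\Delta_k\leq c\ee$, by \eqref{kolm}. It remains to compare sums with integrals. Cells touching the boundary of the simplex contribute $O(1/n)$. Since $|\partial_{t_i}\Gamma|\leq c/t_i$, the other cells contribute $O((1+\log n)/n)$. Thus $|\Psi_n-\Psi|\leq c\ee\one_{\{v\geq0\}}$.
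\end{proof}

Put $\Psi_1(t,v,w)=(\Psi(t,v,w)-\Psi(t,0,w))\one_{\{v\geq0\}}$.

\begin{lemma}\label{lem-Psi}
For $0<t\leq1$, the functions $\Psi(t,v,\cdot)$ and $\Psi_1(t,\cdot,w)$ are $c$-regular, and
\begin{equation}\label{timereg}
\|\partial_t^j\Psi(t,v,\cdot)\|_{BV}+\|\partial_t^j\Psi(t,\cdot,w)\|_{BV}\leq ct^{2-j},\qquad j=0,1,2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dens}, $\partial_t^j\prod_if_{ta_i}(\xi_i)$ has $L^1$-norm at most $ct^{-j}$, uniformly in $a_i>0$. Together with monotonicity in $v$ and $w$, this gives \eqref{timereg}.

Since $\kappa<\alpha$, the regularity claims follow once we prove them for $\Gamma_{t_1,\dots,t_p}$ in place of $\Psi$, with constant $c\sum_it_i^{-\kappa/\alpha}$. We apply the first part of Lemma \ref{lem-reg} to $f_{t_i}$ restricted to a half-line, which has variation at most $ct_i^{-1/\alpha}$.

For the variable $w$, fix all $\xi_i$ except $\xi_1$. Then $\xi_1$ ranges over a half-line, or over the empty set, which does not depend on $w$, and the lemma applies.

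For the variable $v$, split the domain of integration. Let $G(v)$ be the integral of $g(v+w+\sum\xi_i)\prod f_{t_i}(\xi_i)$ over $[0,\infty)^p$. It is regular as above, and $G(0)=\Gamma(0,w)$. This part of the domain therefore contributes $G(v^+)-G(0)$, which is regular by the second part of Lemma \ref{lem-reg}. On the part where $i$ is the first index with $\xi_i<0$, fix the other variables and put $z=\sum_{l\ne i}\xi_l^-$ and $\tilde g(y)=g(y+w+\sum_{l\neq i}\xi_l^+)\one_{\{y\geq0\}}$. The contribution is $\int_{-\infty}^0\tilde g(v-z+\xi)f_{t_i}(\xi)\,d\xi$. It vanishes for $v\leq0$, and the lemma applies again.
\end{proof}

\begin{lemma}\label{lem-decomp}
There are a number $a_g$ and a $c$-admissible function $\Xi$, both independent of $x$, such that $|\Xi(t,v)|\leq c\,\omega(v)\one_{\{v\geq0\}}$ and
\begin{align*}
K(x)&=\big(a_g+O(\ee)\big)\bP(Z\leq x)+\bE\,\Xi(T^-,x-Z),\\
K^Y(x)&=a_g\,\bP^Y(Z\leq x)+\bE^Y\Xi(T^-,x-Z).
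\end{align*}
\end{lemma}

\begin{proof}
Let $U(t,v)=\bE^Y\Psi(s-t-T^+,v,W)$ for $t\geq0$. By Lemmas \ref{lem-lind} and \ref{lem-Psi},
\[
\bE\Psi(s-t-T^+,v,W)=U(t,v)+O(\ee)\one_{\{v\geq0\}}.
\]
Independence and Lemma \ref{lem-smooth} then give
\[
K(x)=\bE U(T^-,x-Z)+O(\ee)\bP(Z\leq x),\qquad K^Y(x)=\bE^YU(T^-,x-Z).
\]
Put $a_g=U(0,0)$ and $h(t)=(U(t,0)-a_g)/t$. By \eqref{timereg}, $h$ is bounded and Lipschitz. We have
\[
U(t,v)=\big(a_g+t\,h(t)\big)\one_{\{v\geq0\}}+U_1(t,v),
\]
where $U_1(t,v)=\bE^Y\Psi_1(s-t-T^+,v,W)$ is $c$-admissible by Lemma \ref{lem-Psi}. Mecke's formula \cite[Theorem 4.1]{LP} gives
\[
\bE^Y\big(T^-h(T^-);Z\leq x\big)=\bE^YU_2(T^-,x-Z),\qquad U_2(t,v)=\int_0^1h(t+t')\,\PP(-v\leq Y_{t'}<0)\,dt'.
\]
Under $\bP$ the same formula holds with $U_2$ replaced by
\[
\frac1n\sum_{k=1}^nh\Big(t+\frac kn\Big)\PP(-v\leq S_k<0)=U_2(t,v)+O(\ee)\one_{\{v\geq0\}},
\]
where we used \eqref{kolm} and \eqref{riem}. The function $v\mapsto\PP(-v\leq Y_{t'}<0)$ is $c(t')^{-\kappa/\alpha}$-regular, so $U_2$ is $c$-admissible. Take $\Xi=U_1+U_2$. It vanishes for $v\leq0$, and \eqref{holder} gives the stated bound.
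\end{proof}

The only discontinuous test function left is $\one_{\{Z\leq x\}}$. Set $\eta(0)=0$ and
\[
\eta(x)=\omega(x)\,\big|\bP_x(Z\leq x)-\bP^Y_x(Z\leq x)\big|,\qquad x>0.
\]

\begin{lemma}\label{lem-main}
The conditional probabilities for $Y$ in the definition of $\cE_n$ converge, uniformly in $u$, as $x\downarrow0$. For every $x\geq0$,
\[
\cE_n(1,x)\leq c\,(\ee+\eta(x)).
\]
\end{lemma}

\begin{proof}
By scaling, the values $a=|\xi_i|$ of the negative points have, under $\bP^Y$, the intensity
\begin{equation}\label{intens}
\Big(\int_0^1f_t(-a)\frac{dt}t\Big)da=\alpha\,\PP(Y_1<-a)\,\frac{da}a.
\end{equation}
Under $\bP^Y_x$, the variable $Z/x$ is thus stochastically dominated by the Poisson sum with intensity $\alpha\,da/a$ on $(0,2]$. Hence $p^Y:=\bP_x^Y(Z\leq x)\geq c$.

Put $p=\bP_x(Z\leq x)$, $e=\bE_x\Xi(T^-,x-Z)$ and $e^Y=\bE^Y_x\Xi(T^-,x-Z)$. We have $|e|\leq c\,\omega(x)p$, and $|e-e^Y|\leq c\ee$ by Lemma \ref{lem-lind}. Therefore
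\[
\Big|\frac ep-\frac{e^Y}{p^Y}\Big|\leq\frac{|e-e^Y|}{p^Y}+\frac{|e|}p\,\frac{|p-p^Y|}{p^Y}\leq c\,(\ee+\eta(x)).
\]
The cutoff affects only points with $\xi_i<-x$, so it does not change the conditional law given $Z\leq x$. Lemma \ref{lem-decomp} now gives
\begin{equation}\label{ratio}
\Big|\frac{K(x)}{\bP(Z\leq x)}-\frac{K^Y(x)}{\bP^Y(Z\leq x)}\Big|\leq c\,(\ee+\eta(x)).
\end{equation}
By the same lemma, the second ratio equals $a_g+O(\omega(x))$, and the first equals $a_g+O(\ee)$ at $x=0$. So \eqref{ratio} also holds at $x=0$, with the second ratio replaced by its limit.

For $g=1$ we have $\Psi(t,v,w)\geq(1-q)t^2$ when $t,v\geq0$. The events $\{T\leq1/4\}$ and $\{Z\leq x\}$ are decreasing, hence positively correlated by the Harris inequality \cite[Theorem 20.4]{LP}. So for $g=1$ the second ratio in \eqref{ratio} is at least $c\,\bP^Y(T\leq1/4)>0$.

It remains to divide \eqref{ratio} at time $n$, with $g=1$ or $g=\one_{(u,\infty)}$, by \eqref{ratio} at time $m$ with $g=1$. The factors $C_n/\bP(Z\leq x)$ and $C_\infty/\bP^Y(Z\leq x)$ cancel, and both assertions follow.
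\end{proof}

\begin{lemma}\label{lem-eta}
For every $x>0$, we have $\eta(x)\leq c\,(\ee+\zeta^*(D))$.
\end{lemma}

\begin{proof}
For $v\leq x$, let $N(v)=x^{-1}\int|\xi|\one_{\{-v\leq\xi<0\}}\,d\Lambda$, and define $N^Y$ likewise. Mecke's formula applied to $\bE_x(Z;Z\leq x)$ gives
\[
\bP_x(Z\leq x)=\bE_x\big((1-Z/x)^++N(x-Z)\big),
\]
and similarly for $Y$. For $0<v\leq x$,
\[
x\big(N(v)-N^Y(v)\big)=\int\min\{\xi^-,v\}\,d(D+D^0)-v\,(D+D^0)((-\infty,-v)).
\]
Here $\min\{\xi^-,v\}/v\in\cG_{v/2}$ and $v/\omega(v)\leq x/\omega(x)$. With \eqref{D0} we get $|N-N^Y|\leq c(\ee+\zeta^*(D))/\omega(x)$. By \eqref{intens}, the derivative of $N^Y$ on $(0,x)$ is monotone and bounded by $\alpha/x$. Thus $z\mapsto(1-z^+/x)^++N^Y(x-z^+)$ is $c/\omega(x)$-regular, and Lemma \ref{lem-lind} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-gen}}
Let $\varrho$ be as in Lemma \ref{lem-doub}. We may assume $\varrho\leq1/24$, since $\cE_n\leq1$. For $x=0$, choose $\kappa\in(\alpha\theta,\alpha\gamma)$ and apply Lemmas \ref{lem-doub} and \ref{lem-main}. For $x>0$ and $\theta<q$, choose $\kappa\in(\alpha\theta,\alpha q)$. By the same lemmas, it suffices to prove that $\eta(x)\leq c\varrho$.

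We replace the intensities one index at a time, so that the points of larger index provide smoothing. For $0\leq k\leq n$, let $p_k$ be the probability of $\{Z\leq x\}$ when the points of index $j$, that is with $t_i=j/n$, have intensity $\chi_x\nu_j/j$ for $j\leq k$ and $\chi_x\nu_j^Y/j$ for $k<j\leq n$. Then $p_n=\bP_x(Z\leq x)$. Lemma \ref{lem-eta} applied to the walk $(Y_{j/n})_{j\geq0}$, for which all $D_j$ vanish, gives
\begin{equation}\label{p0}
\omega(x)\,|p_0-\bP_x^Y(Z\leq x)|\leq cn^{-\kappa/\alpha}\leq c\varrho.
\end{equation}
Let $G_k$ be the distribution function of the contribution to $Z$ of the stable points of index larger than $k$. By \eqref{interp},
\begin{equation}\label{hybrid}
|p_k-p_{k-1}|\leq\frac1k\sup_v\Big|\int\big(G_k(v-\xi^-)-G_k(v)\big)\chi_x(\xi)\,D_k(d\xi)\Big|.
\end{equation}

Let $e_j$ be the probability that there is no negative stable point of index larger than $j$, and put $n_x=n\min\{x,1\}^\alpha$. Since $\EE(\chi_x(Y_{i/n});Y_{i/n}<0)\geq q-ci/n_x$, we have $e_j\leq c\min\{1,(j/n_x)^q\}$ for $j\geq1$. As $\kappa/\alpha<q$,
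\begin{equation}\label{ej}
\sum_{j=1}^n\frac{e_j}j\Big(\frac jn\Big)^{-\kappa/\alpha}\leq c\Big(\frac{n_x}n\Big)^{-\kappa/\alpha}=\frac c{\omega(x)}.
\end{equation}

Decompose the measure $dG_k$ according to the largest index $j>k$ carrying a negative point. If there is none, we get the atom $e_k\delta_0$. The part corresponding to $j$ is $e_j/j$ times the convolution of a measure of mass at most one with the function $\chi_x(-a)f_{j/n}(-a)\one_{\{a>0\}}$, whose variation is at most $c(j/n)^{-1/\alpha}$. By Lemma \ref{lem-reg} and \eqref{ej}, $G_k-e_k\one_{[0,\infty)}$ is $c/\omega(x)$-regular. Hence \eqref{hybrid} gives
\[
|p_k-p_{k-1}|\leq\frac ck\Big(e_k\Delta_k+\frac{\zeta(D_k)}{\omega(x)}\Big).
\]
Sum over $k$, using $\Delta_k\leq\varrho(k/n)^{-\kappa/\alpha}$, \eqref{ej} and Lemma \ref{lem-doub}. We obtain $\omega(x)|p_n-p_0|\leq c\varrho$. Together with \eqref{p0}, this proves the theorem. \qed

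\subsection{Proof of Theorem \ref{thm-gauss}}
Take $\kappa=1$. By Lemmas \ref{lem-main} and \ref{lem-eta}, it suffices to show that $\ee+\zeta^*(D)\leq cR_n(1)$ when $R_n(1)$ is small.

Assume first that $\EE X_1=0$, $n\EE X_1^2=1$ and $\ell:=n\EE|X_1|^3<\infty$. Then $\ell\geq n^{-1/2}$. Put $t=k/n$ and $F_k(y)=D_k((-\infty,y])$. The non-uniform Berry--Esseen inequality \cite[Chapter V]{Pet} states that
\[
|F_k(y)|\leq c\,\ell\,t^{-1/2}\big(1+|y|/\sqrt t\big)^{-3}.
\]
Summation gives $n^{-1}\sum_k\Delta_k+\zeta^*(D)\leq c\ell$. Every $G\in\cG_R$ satisfies $G(\xi)-G(0)=\frac12\int(|\xi-a|-|a|)\,dG'(a)$. Therefore
\[
\zeta(D)\leq\sup_a\sum_{k=1}^n\frac{|I_k(a)|}k,\qquad I_k(a)=\int|\xi-a|\,D_k(d\xi)=2\int_{-\infty}^aF_k=-2\int_a^\infty F_k.
\]
For $t\leq a^2$ we use $|I_k(a)|\leq c\ell t/a^2$, and for $t>a^2$ we use $|I_k(a)|\leq|I_k(0)|+c\ell|a|/\sqrt t$. After rescaling, Lemma \ref{lem-abs} gives $\sum_k|I_k(0)|/k\leq c\ell$. Thus
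\begin{equation}\label{third}
\ee+\zeta^*(D)\leq c\ell.
\end{equation}

In general, put $R_n=R_n(1)$ and $\mu=\EE(X_1;|X_1|\leq1)$. Let $\tilde X$ have the law of $X_1\one_{\{|X_1|\leq1\}}$ with probability $1/(1+|\mu|)$, and equal $-\operatorname{sgn}\mu$ otherwise. Then
\[
\EE\tilde X=0,\qquad \sigma^2:=n\EE\tilde X^2=1+O(R_n),\qquad n\EE|\tilde X|^3\leq R_n,
\]
and the laws of $\tilde X$ and $X_1$ differ by at most $2R_n/n$ in norm. Let $\tilde\nu_k$ be the law of the sum of $k$ copies of $\tilde X$, and $\tilde\nu^Y_k$ the law of $\sigma Y_t$. Write
\[
D_k=(\nu_k-\tilde\nu_k)+(\tilde\nu_k-\tilde\nu_k^Y)+(\tilde\nu_k^Y-\nu_k^Y).
\]
The first and third terms have norm at most $cR_n$, and the integral of $\omega$ against their variation is at most $cR_n\sqrt t$. So they contribute $O(R_n)$ to $\ee+\zeta^*(D)$. The middle term, and the term $n^{-1/2}$ in \eqref{eps}, are bounded by \eqref{third} applied to $\tilde X/\sigma$, since a dilation by $\sigma$ changes $\zeta$ and $\zeta^*$ by a bounded factor. \qed

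\section{Proofs for the persistence probability}\label{sec-pers}

From now on the walk is not rescaled, and constants may depend on its law.

\subsection{Auxiliary results}

\begin{lemma}\label{lem-V}
If $\cE_n(b_n,x)=O(n^{-r})$ uniformly on a set of points $x\geq0$, with $r>0$, then \eqref{pers} and \eqref{joint} hold uniformly on that set, with $V(x)=\lim_nn^q\,\PP(\tau_x>n)/L(0)\in(0,\infty)$.
\end{lemma}

\begin{proof}
For $n/2\leq m\leq n$, scaling gives
\[
\frac{\PP(\tau_x>n)}{\PP(\tau_x>m)}=\frac{n^{-q}L(x/b_n)}{m^{-q}L(x/b_m)}+O(n^{-r}),
\]
and the fraction on the right is bounded away from zero. Hence $v_n(x)=n^q\PP(\tau_x>n)/L(x/b_n)$ satisfies $v_n/v_m=1+O(n^{-r})$. Multiplying over dyadic blocks shows that $v_n(x)$ has a positive limit $V(x)$ and that $v_n=V(1+O(n^{-r}))$. This is \eqref{pers}. The term $m=n$ of $\cE_n$ then gives \eqref{joint}.
\end{proof}

Assume \eqref{free} with $r<\gamma$. Fix $\kappa\in(\alpha r,\alpha\gamma)$, and let $\lambda$ be as in Lemma \ref{lem-doub} with $\theta=r$. For $b=b_n$ we have $\Delta_{k,n}(b_n)=\Delta_k$, so $\varrho=O(n^{-r})$. For all $k\geq1$, $a>0$ and $G\in\cG_a$,
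\begin{equation}\label{unscaled}
\PP(|S_k|>a)\leq cka^{-\alpha},\qquad|\EE G(S_k)-\EE G(Y_k)|\leq ck^\lambda a^{-\alpha(r+\lambda)}.
\end{equation}
Indeed, if $a^\alpha/k$ is large, this is Lemma \ref{lem-doub} with $n=\lfloor a^\alpha\rfloor$. Otherwise the first bound is trivial and the second follows from \eqref{free}.

\begin{lemma}\label{lem-tail}
Under \eqref{free} and condition {\rm(b)}, for all $k\geq1$ and $a>0$,
\[
|\PP(S_k<-a)-\PP(Y_k<-a)|\leq ck^\lambda a^{-\alpha(r+\lambda)}.
\]
\end{lemma}

\begin{proof}
Let $d_K(a)$ be the supremum of $|\PP(S_k<-a')-\PP(Y_k<-a')|$ over $k\leq K$ and $a'\geq a$. We first show that, for $0<h\leq a/2$,
\begin{equation}\label{rec}
d_{2K}(a)\leq2d_K(a-h)+cKh^{-\alpha}\big(d_K(h)+K^\lambda h^{-\alpha(r+\lambda)}\big).
\end{equation}
For $2\leq k\leq2K$, write $-S_k=A+B$, where $A$ and $B$ are independent blocks of at most $K$ steps, and likewise $-Y_k=A^Y+B^Y$. The event $\{A+B>a\}$ splits into the three disjoint cases $B\leq h$, $A\leq h$, and $A,B>h$.

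In the first case, replacing $A$ by $A^Y$ costs at most $d_K(a-h)$ and leaves
\[
\EE G(B)-G(h)\,\PP(B>h),\qquad G(y)=\PP\big(A^Y>a-\min\{y,h\}\big).
\]
By \eqref{dens}, $G\in cKa^{-\alpha}\cG_a$ and $G(h)\leq cKa^{-\alpha}$. By \eqref{unscaled}, replacing $B$ by $B^Y$ then costs at most the last term of \eqref{rec}. The second case is symmetric. In the third, the two replacements cost at most $d_K(h)(\PP(B>h)+\PP(A^Y>h))\leq cKh^{-\alpha}d_K(h)$. This proves \eqref{rec}.

We now prove, by induction over powers of two, that $d_K(a)\leq CK^\lambda a^{-\alpha(r+\lambda)}$ for all $a>0$, with a large constant $C\geq1$. For $K=1$ this follows from (b). Suppose that it holds for $K=1,2,4,\dots,N/2$. Iterate \eqref{rec} with
\[
h_K=c_1a\,(K/N)^{\lambda/(2\alpha(1+r+\lambda))},
\]
where $c_1$, independent of $N$, is so small that $\sum_Kh_K\leq a/4$. With $z=Na^{-\alpha}$, we get
\[
d_N(a)\leq Nd_1(a/2)+cCN\sum_KK^\lambda h_K^{-\alpha(1+r+\lambda)}\leq c_2N^\lambda a^{-\alpha(r+\lambda)}\big(z^{1-\lambda}+Cz\big),
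\]
where $c_2\geq1$ does not depend on $C$. This closes the induction when $z\leq1/(2c_2)$, provided $C\geq2c_2$. When $z>1/(2c_2)$, we use $d_N(a)\leq\max\{d_{N/2}(a),cN^{-r}\}$ and $N^{-r}=z^{-r-\lambda}N^\lambda a^{-\alpha(r+\lambda)}$, which suffices for $C$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pers}}
Assume \eqref{free}. Under (a), or at $x=0$, Theorem \ref{thm-gen} with $\theta=r$ gives $\cE_n(b_n,x)=O(n^{-r})$. Under (b), Lemma \ref{lem-tail} and \eqref{free} give
\[
\sum_{k\geq1}\frac1k|\PP(S_k<-a)-\PP(Y_k<-a)|\leq c\sum_{k\geq1}\frac1k\min\{k^\lambda a^{-\alpha(r+\lambda)},k^{-r}\}\leq ca^{-\alpha r}.
\]
For the walk divided by $b_n$ it follows that $\zeta^*(D)\leq c\sup_a\omega(a)(ab_n)^{-\alpha r}\leq cn^{-r}$. Lemmas \ref{lem-doub}, \ref{lem-main} and \ref{lem-eta} again give $\sup_x\cE_n(b_n,x)=O(n^{-r})$. In each case Lemma \ref{lem-V} yields \eqref{pers} and \eqref{joint}. Conversely, dividing \eqref{joint} by \eqref{pers} and letting $x\to\infty$, as in \eqref{converse}, gives \eqref{free}.

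The function $V$ is non-decreasing by its definition as a limit. By \eqref{pers}, $n^q\PP(\tau_y>n)\leq cV(y)$ for large $n$ and all $y\geq0$. Decompose $n^q\PP(\tau_x>n+1)$ according to the first step. Fatou's lemma and then dominated convergence show that $V$ is harmonic. Finally, take $n=\lceil x^\alpha\rceil$ and let $x\to\infty$. The invariance principle gives $\PP(\tau_x>n)\to H(1)=L(1)$, so \eqref{pers} implies $V(x)\sim x^\beta$. \qed

\subsection{Proof of Corollary \ref{cor-GX}}
Let $r=\min\{\delta,1\}/2$. For $x\geq0$ and large $n$, the result follows from Theorem \ref{thm-gauss}, \eqref{Rn} and Lemma \ref{lem-V}. The limit $V$ is identified by \eqref{GXbound}. For bounded $n$ the claim is trivial, because $V(x)\asymp1+x$ on $[0,\infty)$.

For $x<0$, condition on $y=x+X_1$, and use $V(x)=\EE(V(y);y\geq0)$ in the main term. The event $\{X_1>n^{1/4}\}$ contributes to either term at most
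\[
cn^{-1/2}\,\EE(1+X_1;X_1>n^{1/4})\leq cn^{-1/2-(1+\delta)/4}.
\]
On $\{|x|\leq X_1\leq n^{1/4}\}$, both $|x|$ and $y$ are at most $n^{1/4}$. The reflection principle gives $L(z)\sL(z,u)=L(0)(1-e^{-u^2/2})+O(z^2)$, uniformly in $u$. So the result for the starting point $y$ and time $n-1$ shows that the conditional probability is
\[
n^{-1/2}V(y)\big(L(x/\sqrt n)\,\sL(x/\sqrt n,u)+O(n^{-r})\big).
\]
Since $L(x/\sqrt n)\asymp1$ in this range, taking the expectation proves the corollary. \qed

\subsection{Proof of Theorem \ref{thm-sharp}}
We add narrow oscillations to the L\'evy measure $\Pi$ of $Y$ near a distant point $-x$. They have little effect on the free walk, but a walk started at $x$ feels them through early jumps that land near the boundary. Note that $\Pi$ has density $c|\xi|^{-1-\alpha}$ on $(-\infty,0)$ and that $\beta\leq\alpha r<\kappa<\min\{1,\alpha\}$.

\smallskip
\textit{Perturbations.} Let $\mu_t$ be the law of $Y_t$. Call a finite signed measure $J$ a perturbation if it has mass zero and $|J|\leq\Pi/2$. Then $\mu_t^J=\mu_t*\exp_*(tJ)$, where $\exp_*$ is the convolution exponential, is the law at time $t$ of a L\'evy process with L\'evy measure $\Pi+J$. It is the convolution of $\mu_{t/2}$ with a probability measure. If $\tilde J$ and $\tilde J+J$ are perturbations, Taylor's formula for $s\mapsto\mu_k^{\tilde J+sJ}$ gives
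\begin{equation}\label{taylor}
\begin{split}
\|\mu_k^{\tilde J+J}-\mu_k^{\tilde J}\|&\leq k\|J*\mu_{k/4}\|,\\
\|\mu_k^{\tilde J+J}-\mu_k^{\tilde J}-kJ*\mu_k^{\tilde J}\|&\leq\big(k\|J*\mu_{k/4}\|\big)^2.
\end{split}
\end{equation}

Fix an integer $N$ with $(1-\beta/\kappa)N\geq3\alpha$. Let $\varphi\neq0$ be the $N$-th derivative of a smooth compactly supported function. The bump of width $h\geq1$ at $-x$ is
\[
J_{h,x}(d\xi)=h^{-1-\alpha-\alpha r}\varphi\big((\xi+x)/h\big)\,d\xi.
\]
Integration by parts and \eqref{dens} give $\|J_{h,x}*\mu_t\|\leq ch^{-\alpha-\alpha r}(1+t/h^\alpha)^{-N/\alpha}$. Hence
\begin{equation}\label{bump}
k\|J_{h,x}*\mu_{k/4}\|\leq ch^{-\alpha r}\min\{k/h^\alpha,h^\alpha/k\}.
\end{equation}
Suppose that a perturbation $J$ is a sum of bumps whose widths are distinct powers of two. Since $r<1$, \eqref{taylor} and \eqref{bump} give $\|\mu_k^J-\mu_k\|\leq ck^{-r}$. So the walk with step law $\mu_1^J$ satisfies \eqref{free} in total variation. If the sum is finite, $\exp_*J$ has mass one and all its absolute moments are finite. The difference in (b) is then $O(a^{-\alpha-1})$, and Theorem \ref{thm-pers} applies.

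\smallskip
\textit{Choice of $\varphi$.} Let $\tilde J$ be such a finite sum, possibly zero, and let $\tilde S_t$ have law $\mu_t^{\tilde J}$. Put $\varphi_t(y)=\EE\varphi(y-\tilde S_{th^\alpha}/h)$. As above, $\int|\varphi_t|\leq c(1+t)^{-N/\alpha}$. By \eqref{unscaled}, $\int(1+|y|)^\kappa|\varphi_t|\leq c(1+t)^{\kappa/\alpha}$. H\"older's inequality gives, uniformly in $h\geq1$,
\begin{equation}\label{dom}
\int(1+|y|)^\beta|\varphi_t(y)|\,dy\leq c(1+t)^{-2}.
\end{equation}
The function $\Theta(z)=\int\varphi(y)((z+y)^+)^\beta dy$ is bounded and continuous, and it is not identically zero, as its Laplace transform shows. Let $I(z)=\int_0^\infty\EE\Theta(z+Y_t)\,dt$. This integral converges uniformly in $z$, by \eqref{dom} with $\tilde J=0$, the identity $\int\varphi_t=0$ and the H\"older continuity of $(y^+)^\beta$. As $t\downarrow0$, we have $t^{-1}(I(z)-\EE I(z+Y_t))\to\Theta(z)$, so $I$ is not identically zero. Translating $\varphi$ and changing its sign if necessary, we may assume that $I(0)>0$.

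\smallskip
\textit{Effect of new bumps.} Choose $A$ so large that $\rho:=H(2^{-1/\alpha}A)/H(A)>2^{-q}$. For a perturbation $J$, and with $x=Ab_n$, put
\[
Q_n(J)=\rho\,\PP^J(\tau_x>n)-\PP^J(\tau_x>2n),
\]
where $\PP^J$ refers to the walk with step law $\mu^J_1$. If this walk satisfies \eqref{pers} uniformly, then $Q_n(J)=O(n^{-r})$. In particular $Q_n(\tilde J)=O(n^{-r})$.

Fix an integer $M$ and a number $\iota$ with $\frac{1+\alpha}{1+\alpha+\alpha r}<\iota<1$; note that $\iota>1/2$. Let $h\asymp b_n^{\iota}$ be a power of two, and let $J=\sum_{i=0}^{M-1}J_{2^ih,x}$. As $n\to\infty$, the density of $J$ is $o(b_n^{-1-\alpha})$ and its support lies within $o(b_n)$ of $-x$. So $\tilde J+J$ is a perturbation for large $n$.

Let $m\in\{n,2n\}$. Divide the identities \eqref{spitzer} for the two walks and expand the exponential. By \eqref{taylor} and \eqref{bump}, $\sum_kk^{-1}\|\mu_k^{\tilde J+J}-\mu_k^{\tilde J}\|\leq ch^{-\alpha r}$, and we obtain
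\begin{equation}\label{firstorder}
\PP^{\tilde J+J}(\tau_x>m)-\PP^{\tilde J}(\tau_x>m)=\sum_{k=1}^m\int G_{m-k}\,d(J*\mu_k^{\tilde J})+O(h^{-2\alpha r}),
\end{equation}
where $G_j(\xi)=\PP^{\tilde J}(Z_j\leq x-\xi^-)$. The remainder is $o(n^{-r})$, because $\iota>1/2$.

For the bump $J_{h,x}$, the $k$-th term in \eqref{firstorder} equals
\[
h^{-\alpha-\alpha r}\int G_{m-k}(hy-x)\,\varphi_{k/h^\alpha}(y)\,dy.
\]
By \eqref{dom}, the terms with $k>m/2$ contribute $O(h^{\alpha-\alpha r}/m)=o(h^{\beta-\alpha r}m^{-q})$. For $k\leq m/2$, Theorem \ref{thm-pers} for the walk $\tilde S$ gives
\[
G_{m-k}(hy-x)\leq ch^\beta m^{-q}(1+|y|)^\beta.
\]
When $y$ and $k/h^\alpha$ stay bounded, it also gives
\[
G_{m-k}(hy-x)=h^\beta m^{-q}\big(L(0)(y^+)^\beta+o(1)\big).
\]
Moreover, $\tilde S_k/h$ converges in law to $Y_t$ when $k/h^\alpha\to t$, with bounded moments of order $\kappa>\beta$. By \eqref{dom} and dominated convergence, the sum over $k$ is $h^{\beta-\alpha r}m^{-q}(L(0)I(0)+o(1))$. The same holds for each width $2^ih$. Since $(2^ih)^{\beta-\alpha r}n^{-q}\geq n^{-r}$ for large $n$, we conclude that
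\[
\liminf_{n\to\infty}n^r\big(Q_n(\tilde J+J)-Q_n(\tilde J)\big)\geq M\,L(0)\,I(0)\,(\rho-2^{-q}).
\]

\smallskip
\textit{End of the proof.} Choosing first $M$ and then $n$ large, we can thus make $n^rQ_n(\tilde J+J)$ as large as we wish. At the same time $\|J\|$ is as small as we wish, and the new widths exceed the old ones. Starting from zero and repeating this step, we obtain perturbations $J^{(j)}$ and times $n_j\uparrow\infty$ with $Q_{n_j}(J^{(j)})\geq jn_j^{-r}$. We arrange that they converge to a perturbation $J^{(\infty)}$ with $\|J^{(\infty)}-J^{(j)}\|\leq n_j^{-2}$. The corresponding step laws differ by at most $n_j^{-2}$, so
\[
Q_{n_j}(J^{(\infty)})\geq jn_j^{-r}-3n_j^{-1}.
\]
The walk with step law $\mu_1^{J^{(\infty)}}$ therefore satisfies \eqref{free} in total variation, but not \eqref{pers}. \qed

\end{document}
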